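\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Twisted conjugacy in Chevalley groups and linear groups]{Twisted conjugacy in Chevalley groups over function fields and in finitely generated linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

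\begin{abstract}
A group has the $R_\infty$-property if each of its automorphisms has infinitely many twisted conjugacy classes. Let $F$ be a subfield of $\bar\F_p$, and let $R\supset F$ be a domain whose fraction field $K$ is finitely generated and of positive transcendence degree over $F$. We show that, for $n\ge3$, every group between $\SL_n(R)$ and $\GL_n(K)$ has the $R_\infty$-property. The corresponding statement holds for Chevalley groups of every irreducible type of rank at least two, for every $p$. We also treat $n=2$ when $K$ has transcendence degree one and $R$ has a unit of infinite order. Finally, we show that a finitely generated linear group over any commutative ring is virtually solvable or has the $R_\infty$-property. This is the linear case of a conjecture of Fel'shtyn and Troitsky.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a group $\Gamma$. Two elements $x,y\in\Gamma$ are \emph{$\phi$-twisted conjugate} if $y=zx\phi(z)^{-1}$ for some $z\in\Gamma$. The number of classes of this relation is the \emph{Reidemeister number} $R(\phi)$. The group $\Gamma$ has the \emph{$R_\infty$-property} if $R(\phi)$ is infinite for all $\phi\in\Aut(\Gamma)$.

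These notions come from fixed point theory, and the question of which groups have the property goes back to Fel'shtyn and Hill \cite{fh}. In characteristic zero it is known for irreducible lattices in connected non-compact semisimple Lie groups with finite centre \cite{mubs}, and for Chevalley groups over fields of finite transcendence degree over $\mathbb Q$ \cite{fn}. In characteristic $p$ there is an obstruction: by Lang's theorem \cite{lang}, the Frobenius automorphism of $\SL_n(k)$ has a single twisted conjugacy class when $k$ is algebraically closed.

Let $F$ be a subfield of $\bar\F_p$ and let $F[t]\subset R\subsetneq F(t)$. Mitra and Sankaran \cite{ms} proved the $R_\infty$-property for $\SL_n(R)$ and $\GL_n(R)$ when $n\ge3$. They also proved it for all the intermediate groups when $n\geq 4$, and left the general intermediate group open for $n=3$. Garge and Mitra \cite{gm} treated classical groups of rank at least two over the same rings, for $p\ne2$. In rank one, the groups $\SL_2(F[t])$, $\GL_2(F[t])$ and $\GL_2(\F_q[t,t^{-1}])$ are covered by \cite{ms2}.

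Here we allow function fields in any number of variables. For a split connected reductive group $G$ with root elements $x_\beta(a)$, and a subset $I$ of a ring, let $E(I)$ be the group generated by the $x_\beta(a)$, where $\beta$ is a root and $a\in I$. Our results are as follows.

\begin{theorem}\label{main}
Let $F$ be a subfield of $\bar\F_p$. Let $R\supset F$ be an integral domain whose fraction field $K$ is finitely generated and of positive transcendence degree over $F$, and let $I$ be a non-zero ideal of $R$. Let $G$ be a split connected reductive group over $\F_p$ whose root system is irreducible of rank at least two. Then every group $H$ with $E(I)\subset H\subset G(K)$ has the $R_\infty$-property.

In particular, this holds whenever $\SL_n(R)\subset H\subset\GL_n(K)$ and $n\ge3$.
\end{theorem}

The theorem contains the main theorems of \cite{ms} and \cite{gm}, and it settles the case $n=3$ left open in \cite{ms}. It includes the exceptional groups, the prime $2$, and all congruence subgroups. The ring $R$ need not be Noetherian or integrally closed. It may be $F[t_1,\dots,t_k]$, the coordinate ring of any affine variety of positive dimension over $\bar\F_p$, or the field $K$ itself.

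\begin{theorem}\label{rankone}
Let $F,R,K$ be as in Theorem \ref{main}. Suppose that $K$ has transcendence degree one and that $R$ has a unit of infinite order. Then every group $H$ with $\SL_2(R)\subset H\subset\GL_2(K)$ has the $R_\infty$-property.
\end{theorem}

Every ring $R$ with $F[t]\subsetneq R\subset F(t)$ has such a unit. Together with the case $R=F[t]$ from \cite{ms2}, these two theorems show that $\SL_n(R)$ and $\GL_n(R)$ have the $R_\infty$-property for all $n\ge2$ and all $F[t]\subset R\subset F(t)$.

For finitely generated groups no arithmetic hypothesis is needed.

\begin{theorem}\label{linear}
Let $\Gamma$ be a finitely generated group that does not have the $R_\infty$-property. Then $\Gamma$ has a subgroup of finite index all of whose finite quotients are solvable. If moreover $\Gamma\subset\GL_n(\Lambda)$ for a commutative ring $\Lambda$, then $\Gamma$ is virtually solvable.
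\end{theorem}

A lattice in a non-compact finite product of semisimple groups over local fields is non-amenable, and it is linear over the product of these fields. Hence every finitely generated such lattice has the $R_\infty$-property. This settles, for finitely generated lattices, the classification problem in positive characteristic proposed in \cite[\S1]{ms}.

Fel'shtyn and Troitsky \cite{ft} conjectured that a finitely generated residually finite group without the $R_\infty$-property is virtually solvable. Theorem \ref{linear} proves this for linear groups. Jabara \cite[Theorem C]{jabara} had obtained the conclusion for finitely generated linear groups when the automorphism has finite order, and Troitsky \cite{troitsky} obtained it for residually finite groups of finite upper rank. The $R_\infty$-property for all finitely generated non-amenable residually finite groups was announced in \cite{ft0}, but later work treats that statement as a conjecture; see \cite[\S1.1]{dls}.

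The proofs in \cite{ms,gm} rest on the fact that an automorphism of $F(t)$ has finite orbits and fixes a transcendental element. Both properties fail in higher dimension. We first use the Tits building to show that every automorphism of $H$ is, modulo the centre, semilinear with respect to some $\sigma\in\Aut(K)$. We then construct a $\sigma$-stable Noetherian normal subring $B$ of $K$. If $H$ is unbounded at a prime divisor of $B$, a length function separates infinitely many twisted classes. If $H$ is integral over $B$ and some prime divisor is periodic, we use induction on the dimension. In the remaining case we count classes in finite quotients, and use Galois descent to show that infinitely many of them stay distinct when the field of constants is infinite.

The main external results are a theorem of Tits on buildings, a theorem of Hrushovski on correspondences over finite fields, and a theorem of Guralnick and Navarro on finite groups. The last depends on the classification of finite simple groups, and Theorem \ref{linear} is a short deduction from it. In transcendence degree one, Theorems \ref{main} and \ref{rankone} need neither of the last two results.

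\section{Basic facts on twisted conjugacy}\label{basic}

We begin with two standard observations; compare \cite[\S2]{ms}. The first follows from the definition, and the second from a telescoping product.

\begin{lemma}\label{standardfacts}
Let $\phi\in\Aut(\Gamma)$.

(i) If $N$ is a normal subgroup with $\phi(N)=N$ and $\bar\phi$ is the induced automorphism of $\Gamma/N$, then the quotient map induces a surjection on twisted conjugacy classes. In particular $R(\phi)\ge R(\bar\phi)$.

(ii) For $r\ge1$, the map $x\mapsto x\phi(x)\cdots\phi^{r-1}(x)$ sends each $\phi$-twisted conjugacy class into a $\phi^r$-twisted conjugacy class. \hfill$\Box$
\end{lemma}

Guralnick and Navarro \cite[Theorem B]{gn} proved the following: if $N$ is a normal subgroup of a finite group $X$, and all the elements of some coset of $N$ are conjugate in $X$, then $N$ is solvable. We use this in the form below.

\begin{lemma}\label{coset}
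Let $\theta$ be an automorphism of a finite group $Q$, and let $N$ be a $\theta$-stable normal subgroup. If $N$ lies in a single $\theta$-twisted conjugacy class of $Q$, then $N$ is solvable.
\end{lemma}

\begin{proof}
The group $N$ is normal in $X=Q\rtimes\langle\theta\rangle$, and $z(x\theta)z^{-1}=zx\theta(z)^{-1}\theta$ for $x,z\in Q$. So all the elements of $N\theta$ are conjugate in $X$.
\end{proof}

\begin{lemma}\label{count}
Let $\tau$ be an automorphism of a locally finite group $C$ such that every element has a finite $\tau$-orbit. Let $c_1,\dots,c_n$ lie in distinct $\tau$-twisted conjugacy classes. If the stabilizer of each $c_i$ under twisted conjugation has order at most $s$, then $n\le s$.
\end{lemma}

\begin{proof}
The elements $\tau^j(c_i)$ generate a finite $\tau$-stable subgroup $C_1$. The twisted classes of the $c_i$ in $C_1$ are disjoint, and each has at least $|C_1|/s$ elements.
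\end{proof}

\section{Automorphisms of large subgroups of $G(K)$}\label{automorphisms}

In this section $G$ is a split \emph{adjoint} group over $\F_p$ with irreducible root system $\Phi$, and $K$ is a finitely generated extension of $F\subset\bar\F_p$ of positive transcendence degree.

An \emph{affine ring} of $K$ is a finitely generated $F$-subalgebra with fraction field $K$. We call a subgroup of $G(K)$ \emph{large} if it contains $E(I)$ for a non-zero ideal $I$ of some affine ring $A$. Since $I$ is infinite, a large subgroup is Zariski dense in $G$.

The normalization $\tilde A$ of $A$ is a finite $A$-module, so $I$ contains a non-zero ideal of $\tilde A$. Also $\tilde A$ contains $K\cap\bar\F_p$. We may therefore assume, and always will, that
\[
A\text{ is normal}\qquad\text{and}\qquad F=K\cap\bar\F_p .
\]

\noindent{\bf Notations.} We write $\iota_g$ for conjugation by $g$. An automorphism $\sigma$ of $K$ acts on $G(K)$, on vectors and on matrices, and these actions are again denoted by $\sigma$. A \emph{graph automorphism} is a pinned $\F_p$-automorphism $\delta$ of $G$, possibly the identity; it commutes with $\sigma$. An automorphism of $G(K)$ is \emph{standard} if it has the form
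\[
\psi=\iota_g\circ\delta\circ\sigma,\qquad g\in G(K).
\]
A subgroup or subring is \emph{stable} under an automorphism if it is mapped onto itself.

\subsection{Theorem of Tits}

Suppose that $\Phi$ has rank at least two. Let $\mathcal U$ be the set of unipotent radicals of Borel $K$-subgroups of $G$. This is the set of chambers of the building of $G$ over $K$. Two chambers $U,U'$ are \emph{adjacent} if $U\cap U'$ has codimension one in $U$. As $K$ is imperfect, the special isogenies in characteristics $2$ and $3$ give no automorphisms of the building, and Tits' results take the following form.

\begin{theorem}[{Tits \cite[3.21, 5.8--5.10]{tits}}]\label{titsthm}
Every permutation of $\mathcal U$ that preserves adjacency and non-adjacency is induced by a standard automorphism of $G(K)$.
\end{theorem}

Statements like the next lemma are well known; compare \cite{vas}.

\begin{lemma}\label{conjugates}
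Let $I$ be a non-zero ideal of an affine ring $A$, and let $g\in G(K)$. There is a non-zero ideal $J$ of $A$ such that $E(J)\subset[E(I),E(I)]$ and $gE(J)g^{-1}\subset E(I)$.
\end{lemma}

\begin{proof}
Let $E_\beta(I)$ be generated by the groups $x_\gamma(I)$ with $\gamma\ne\beta$. We claim that, for each root $\beta$,
\begin{equation}\label{rootcomm}
x_\beta(J)\subset[E_\beta(I),E_\beta(I)]\quad\text{for some ideal }J\ne0 .
\end{equation}
The root $\beta$ lies in a plane that meets $\Phi$ in a system of type $A_2$, $B_2$ or $G_2$. For $A_2$, and for the long roots of $G_2$, the claim follows from a relation $[x_\gamma(t),x_{\gamma'}(u)]=x_\beta(\pm tu)$.

For $B_2$, choose a base $a,b$ with $b$ short and $\beta\in\{a+b,a+2b\}$. Then
\[
w(t,u):=[x_a(t),x_b(u)]=x_{a+b}(\pm tu)\,x_{a+2b}(\pm tu^2).
\]
Fix $0\ne u\in I$, and $s\in A$ with $s^2\ne s$. For $t\in I$ we have
\[
w(t,su)\,w(st,u)^{-1}=x_{a+2b}(\pm(s^2-s)tu^2).
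\]
So the derived group of $\langle x_a(I),x_b(I)\rangle$ contains $x_{a+2b}(J_1)$, where $J_1=(s^2-s)u^2I$. It therefore contains $x_{a+b}(uJ_1)$ as well.

For a short root $\beta=a+b$ of $G_2$, the same formulas hold up to factors on long roots with arguments in $tA$. By the case of long roots, these factors lie in $[E_\beta(I),E_\beta(I)]$ once $t$ is confined to a suitable non-zero ideal. The same argument then applies. This proves \eqref{rootcomm}, and with it the first assertion.

The set of $g$ for which the second assertion holds for all $I$ is closed under products, and it contains the $K$-points of the standard torus. It remains to treat $g=x_{-\beta}(\lambda)$ with $\lambda\in K$. Clearing denominators in the commutator formula gives an ideal $J'\ne0$ with $gE_\beta(J')g^{-1}\subset E(I)$. By \eqref{rootcomm}, $E_\beta(J')$ contains $E(J)$ for some $J\ne0$.
\end{proof}

The following proposition plays the role that O'Meara's theorem \cite{omeara} plays in \cite{ms}. The idea of recognizing Borel subgroups through maximal $p$-subgroups is taken from the theory of finite Chevalley groups \cite[\S10]{steinberg}.

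\begin{proposition}\label{rigid}
Suppose that $\Phi$ has rank at least two. Then every automorphism $\phi$ of a large subgroup $H\subset G(K)$ is the restriction of a standard automorphism.
\end{proposition}

\begin{proof}
The characteristic subgroup $[H,H]$ is large by Lemma \ref{conjugates}. Suppose that $\phi$ agrees on it with a standard automorphism $\psi$. For $h\in H$, the element $\psi(h)^{-1}\phi(h)$ then centralizes the Zariski dense group $[H,H]$, so it is trivial. We may thus replace $H$ by $[H,H]$. Let $\pi:\tilde G\to G$ be the simply connected cover. Since $G(K)/\pi(\tilde G(K))$ is abelian, we now have $H\subset\pi(\tilde G(K))$.

For $U,U'\in\mathcal U$, the group $U\cap U'$ is connected, and it is $G(K)$-conjugate to a product of standard root groups. Lemma \ref{conjugates} therefore gives
\begin{equation}\label{dense}
H\cap U\cap U'\ \text{ is Zariski dense in }\ U\cap U'.
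\end{equation}
A $p$-subgroup of $G(\bar K)$ consists of unipotent elements, so it lies in the unipotent radical of a Borel subgroup of $G_{\bar K}$ \cite[\S30.4]{hum}. Hence maximal $p$-subgroups of $H$ are Zariski closed in $H$. By \eqref{dense}, the group $H\cap U$ is a maximal $p$-subgroup of $H$ for each $U\in\mathcal U$.

Fix $U\in\mathcal U$ and put $P=\phi(H\cap U)$. Then $P=H\cap W$, where $W$ is the unipotent radical of a Borel subgroup of $G_{\bar K}$.

{\it Step 1: $P$ is Zariski dense in $W$.} Let $U=U_0,U_1,\dots,U_n$ be a minimal gallery from $U$ to an opposite chamber, so that $n=\dim U$. The groups $U\cap U_i$ decrease and have dimension $n-i$. Put $P_i=\phi(H\cap U\cap U_i)$. By \eqref{dense}, $P_{i+1}$ has infinite index in $P_i$. Each $P_i$ is closed in $H$, being an intersection of two maximal $p$-subgroups. So the dimensions of the closures of the $P_i$ strictly decrease. The closure of $P=P_0$ thus has dimension at least $n$, and it equals $W$.

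{\it Step 2: $W\in\mathcal U$.} Let $\tilde W$ be the maximal unipotent subgroup of $\tilde G_{\bar K}$ above $W$. Each element of $P$ lifts to $\tilde G(K)$. The kernel of $\pi$ on $\bar K$-points is central, of order prime to $p$. So the $p$-part of a lift is again a $K$-rational lift, and it lies in $\tilde W$. By Step 1, $\tilde W\cap\tilde G(K)$ is dense in $\tilde W$. Hence $\tilde W$ is defined over $K$.

The scheme-theoretic normalizer $\mathcal N$ of $\tilde W$ is then a $K$-subgroup scheme, and $\mathcal N(\bar K)$ is a Borel subgroup. We check that $\mathcal N$ is smooth. Work over $\bar K$, with roots taken relative to a maximal torus of this Borel subgroup. If $\mathcal N$ were not smooth, its Lie algebra would contain a root vector $e_{-\beta}$ with $\beta>0$. Every $X\in\Lie(\mathcal N)$ satisfies $\Ad(w)X-X\in\Lie(\tilde W)$ for $w\in\tilde W$. But
\[
\Ad(x_\beta(1))e_{-\beta}-e_{-\beta}=h_\beta-e_\beta ,
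\]
and the toral element $h_\beta$ is non-zero because $\tilde G$ is simply connected. This is a contradiction. So $\mathcal N$ is a Borel $K$-subgroup, and $W\in\mathcal U$.

{\it Step 3.} Applying Steps 1 and 2 to $\phi$ and $\phi^{-1}$, we obtain a permutation $\phi_*$ of $\mathcal U$ with $\phi(H\cap U)=H\cap\phi_*(U)$. A chamber $U'\ne U$ is adjacent to $U$ exactly when $U\cap U'$ is maximal among the groups $U\cap U''$ with $U''\ne U$. By \eqref{dense}, this can be tested after intersecting with $H$. So Theorem \ref{titsthm} applies, and $\phi_*$ is induced by a standard automorphism $\psi$.

For $h\in H$ we have $\phi_*(hUh^{-1})=\phi(h)\phi_*(U)\phi(h)^{-1}$, and the same formula holds with $\psi(h)$ in place of $\phi(h)$. The adjoint group $G(K)$ acts faithfully on $\mathcal U$, so $\phi(h)=\psi(h)$.
\end{proof}

\subsection{Groups of rank one}

\begin{proposition}\label{rigidone}
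Let $H$ be as in Theorem \ref{rankone}. Every automorphism $\phi$ of $H$ induces, on the image of $H$ in $\PGL_2(K)$, the restriction of a standard automorphism.
\end{proposition}

\begin{proof}
For $x\in\mathbb P^1(K)$, let $U_x$ be the group of unipotent elements of $H$ that fix $x$. Clearing denominators shows that $U_x\ne1$. Each $p$-subgroup of $\GL_2(K)$ fixes a point of $\mathbb P^1(K)$, and a non-trivial unipotent element fixes only one. So $x\mapsto U_x$ is a bijection onto the set of maximal $p$-subgroups of $H$. It follows that there is a permutation $f$ of $\mathbb P^1(K)$ with $f(hx)=\phi(h)f(x)$ for $h\in H$.

Compose $f$ with an element $g\in\GL_2(K)$ so that it fixes $0,1,\infty$, and replace $\phi$ by the embedding $\iota_g\circ\phi:H\to\GL_2(K)$. It suffices to show that $f|_K$ is a field automorphism.

The image under $\phi$ of a translation is unipotent and fixes $\infty$. Thus
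\begin{equation}\label{add}
f(x+a)=f(x)+f(a)\qquad(x\in K,\ a\in R).
\end{equation}
Let $w$ be the square of a unit of $R$ of infinite order. The map $x\mapsto wx$ comes from $\SL_2(R)$, and its image under $\phi$ fixes $0$ and $\infty$. So $f(wx)=f(w)f(x)$. In particular $f(w)^m=f(w^m)\ne1$ for $m\ge1$.

Let $0\ne b\in R$. Since $b$ is algebraic over $\F_p(w)$, the ideal $bR$ contains a non-zero element of $\F_p[w]$. As $w$ is a unit, $bR$ then contains $w^m-1$ for some $m\ge1$. So, for each $x\in K$, we have $(w^m-1)x\in R$ whenever $m$ is sufficiently divisible. For such $m$, equation \eqref{add} gives
\[
(f(w)^m-1)f(x)=f((w^m-1)x).
\]
Using one $m$ for $x$, $y$ and $x+y$, we see that $f$ is additive on $K$.

Finally, the image under $\phi$ of $x\mapsto-1/x$ interchanges $0$ and $\infty$. So $f(-1/x)=\lambda/f(x)$ for a constant $\lambda$, and $x=1$ gives $\lambda=-1$. Thus $f$ is an additive bijection of $K$ that preserves $1$ and inverses. By Hua's theorem \cite[Theorem 1.15]{artin}, it is a field automorphism.
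\end{proof}

\subsection{Field automorphisms}\label{fields}

Let $\sigma\in\Aut(K)$, and let $A=F[a_1,\dots,a_n]$ be a normal affine ring. Every subfield of $F$ is $\sigma$-stable. Let $c$ be any non-zero element of $A$ such that all the $\sigma^{\pm1}(a_j)$ lie in $A[1/c]$.

Choose a finite subfield $\F_q\subset F$ so large that $A_0=\F_q[a_1,\dots,a_n]$ contains $c$, and $A_0[1/c]$ contains all the $\sigma^{\pm1}(a_j)$. Let $K_0$ be the fraction field of $A_0$. Replacing $\F_q$ by the finite field $K_0\cap F$ does not change $K_0$, so we may assume that $K_0\cap F=\F_q$. Put
\[
B=A[\sigma^i(c)^{-1}:i\in\mathbb Z],\qquad B_0=A_0[\sigma^i(c)^{-1}:i\in\mathbb Z].
\]
Any given finite subset of $B$ lies in $B_0$ if $\F_q$ is chosen large enough.

We have $K=K_0\otimes_{\F_q}F$ and $B=B_0\otimes_{\F_q}F$. Let $\tau$ be the automorphism of $K$ that is trivial on $K_0$ and is the $q$-th power map on $F$. It has finite orbits and commutes with $\sigma$. Its fixed field is $K_0$, and its fixed ring in $B$ is $B_0$.

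An ideal is \emph{periodic} if its $\sigma$-orbit is finite. To find periodic ideals we use the following theorem of Hrushovski \cite{hru}, in the form proved by Varshavsky \cite[Theorem 0.1]{var}. This way of producing finite quotients follows Borisov and Sapir \cite{bs}.

\begin{theorem}\label{hrushovski}
Let $X$ and $Y$ be irreducible schemes of finite type over $\bar\F_q$, with $X$ defined over $\F_q$, and let $c_1,c_2:Y\to X$ be dominant morphisms. For all large $m$ there is a point $y\in Y(\bar\F_q)$ with $c_2(y)=\mathrm{Fr}_q^m(c_1(y))$, where $\mathrm{Fr}_q$ is the Frobenius morphism of $X$.
\end{theorem}

\begin{lemma}\label{ring}
(i) The rings $B$ and $B_0$ are $\sigma$-stable, and they are localizations of $A$ and $A_0$ respectively. In particular, $B$ is Noetherian and normal.

(ii) The ring $B_0$ has infinitely many periodic maximal ideals whose residue fields are finite and have at least four elements.

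(iii) If $B$ has no periodic prime ideal of height one, then the fixed field $K^\sigma$ is algebraic over $\F_p$.
\end{lemma}

\begin{proof}
(i) Put $A_{(k)}=A_0[\sigma^i(c)^{-1}:|i|\le k]$. From $\sigma^{\pm1}(A_0)\subset A_0[1/c]$ we get, by induction, $\sigma^i(A_0)\subset A_{(k)}$ for $|i|\le k+1$. So $A_{(k+1)}$ is a localization of $A_{(k)}$, and the union $B_0$ is $\sigma$-stable. The proof for $B$ is the same.

(ii) Write $q=p^e$, so that $\sigma^e$ is $\F_q$-linear. Let $0\ne b\in A_0$ and put $A_1=A_{(e)}[1/b]$. The spectra of $A_0$ and $A_1$ are geometrically irreducible over $\F_q$. Apply Theorem \ref{hrushovski} to the morphisms given by the inclusion $A_0\subset A_1$ and by $\sigma^e:A_0\to A_1$. We obtain $m\geq1$ and a homomorphism $\chi:A_1\to\bar\F_q$ such that
\begin{equation}\label{quasifixed}
\chi(\sigma^e(a))=\chi(a)^{q^m}\qquad(a\in A_0).
\end{equation}
Let $\cO$ be the local ring of $A_1$ at $\ker\chi$, and extend $\chi$ to it. By the proof of (i), $\cO$ is also the local ring of $A_0$ at $A_0\cap\ker\chi$. Its residue field is finite.

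Let $a\in A_0$ with $\chi(a)\ne0$. Then $\sigma^e(a)$ is a unit of $\cO$. Hence $\sigma^e(\cO)\subset\cO$, and \eqref{quasifixed} holds on all of $\cO$. Applying it to $\sigma^{-e}(a)\in A_1$ shows that $\sigma^{-e}(a)$ is a unit too. Thus $\sigma^e(\cO)=\cO$.

The element $\sigma^i(c)$ is a unit of $\cO$ for $|i|\le e$, and therefore for all $i$. So $B_0\subset\cO$. Now $B_0\cap\ker\chi$ is a periodic maximal ideal with finite residue field, and it does not contain $b$.

Every such ideal meets $A_0\setminus\{0\}$, so by the choice of $b$ we can avoid any finite set of them. If $b$ is also divisible by $a^3-a$ for a transcendental $a\in A_0$, the residue field has at least four elements.

(iii) The poles of an element of $K^\sigma$ form a finite $\sigma$-stable set of height one primes of $B$, which must be empty. So the field $K^\sigma$ is contained in $B$, and it embeds in each residue field of $B$. Since $B$ is integral over $B_0$, part (ii) shows that one of these residue fields is algebraic over $\F_p$.
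\end{proof}

\subsection{Valuations, and the case of transcendence degree one}\label{valuations}

From now on $\Phi$ may have any rank. Our aim is the following statement. The normal subgroup is included for the sake of an induction.

\begin{proposition}\label{key}
Let $\psi=\iota_g\circ\delta\circ\sigma$ be a standard automorphism, let $H\subset G(K)$ be a $\psi$-stable subgroup, and let $N$ be a large normal subgroup of $H$. Then $N$ meets infinitely many $\psi$-twisted conjugacy classes of $H$.
\end{proposition}

We fix such $\psi,H,N$. Let $\alpha$ be the highest root, and let $\rho:G\to\SL_d$ be the absolutely irreducible representation over $\F_p$ with highest weight $\alpha$. As $G$ is adjoint and simple, $\rho$ is a finite morphism and is injective on $G(K)$.

The weights of $\rho$ lie in $\Phi\cup\{0\}$, and $\pm\alpha$ is the only pair of weights that differ by $2\alpha$. These two weight spaces are lines, and they are interchanged by an element of $\langle x_\alpha(1),x_{-\alpha}(1)\rangle$. Hence
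\begin{equation}\label{leading}
\rho(x_\alpha(t))=1+tX+t^2\xi_0f_0 ,
\end{equation}
where $X$ is a matrix, $\xi_0$ is a highest weight column vector, and $f_0$ is a non-zero row vector, all over $\F_p$.

Since $\delta$ fixes $\alpha$, there is $D\in\GL_d(\F_p)$ with $\rho\circ\delta=\iota_D\circ\rho$. Put $M=\rho(g)D$, and let $\Theta$ be the semilinear map $\xi\mapsto M\sigma(\xi)$ of $K^d$. Then $\rho(\psi(z))=\Theta\rho(z)\Theta^{-1}$, and so
\begin{equation}\label{semilinear}
\rho(zx\psi(z)^{-1})\,\Theta=\rho(z)\,\big(\rho(x)\Theta\big)\,\rho(z)^{-1}.
\end{equation}

Let $|\cdot|$ be the absolute value of a discrete valuation of $K$, with valuation ring $\cO$. We write $\|\cdot\|$ for the maximum norm on vectors and matrices. Call a sequence $(u_m)$ in $N$ \emph{expanding} if
\[
u_m=k_mx_\alpha(t_m)k_m^{-1},\qquad k_m\in G(\cO),\qquad |t_m|\to\infty .
\]

The next lemma deals with periodic valuations. The use of a finite set of elements to put rank one limits in general position is in the spirit of Abels, Margulis and Soifer \cite{ams}.

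\begin{lemma}\label{periodic}
Suppose that $\sigma^r(\cO)=\cO$ for some $r\ge1$. Suppose also that there is an expanding sequence with $\|\sigma^i(\rho(u_m))-1\|\to0$ for $0<i<r$. Then $N$ meets infinitely many $\psi$-twisted conjugacy classes of $H$.
\end{lemma}

\begin{proof}
As $\sigma^r$ is an isometry, a $\sigma^r$-semilinear map $S$ of $K^d$ has an operator norm and a spectral radius $\spr(S)=\lim\|S^n\|^{1/n}$. By \eqref{semilinear}, the function
\[
\ell(x)=\spr\big((\rho(x)\Theta)^r\big)
\]
is constant on twisted conjugacy classes. We show that it is unbounded on $N$.

For $y\in H$, consider the polynomial
\[
s_y(f,\xi,\xi')=\big(f\rho(y)\xi\big)\big(f\rho(y)^{-1}\xi'\big)
\]
in the coordinates of a row vector $f$ and column vectors $\xi,\xi'$. If $f,\xi,\xi'$ are non-zero vectors over $\bar K$, each factor is a non-zero regular function of $y\in G$, because $\rho$ is absolutely irreducible. Since $G$ is connected and $H$ is dense, some $s_y(f,\xi,\xi')$ is non-zero.

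By the Nullstellensatz, every product of one coordinate from each of $f,\xi,\xi'$ has a power in the ideal generated over $K$ by the $s_y$. Finitely many $s_y$ suffice for this, say those with $y\in Y$. Evaluating these identities on vectors of norm one and using homogeneity, we find $\epsilon_0>0$ such that
\begin{equation}\label{uniform}
\max_{y\in Y}|s_y(f,\xi,\xi')|\ge\epsilon_0\|f\|^2\|\xi\|\,\|\xi'\|
\end{equation}
for all vectors over $K$.

Put $L=\Theta^r$, $\xi_m=\rho(k_m)\xi_0$ and $f_m=f_0\rho(k_m)^{-1}$. These vectors have norm one, and $t_m^{-2}\rho(u_m)-\xi_mf_m\to0$ by \eqref{leading}. By \eqref{uniform} we can choose $y_m\in Y$ so that the additive maps
\[
\lambda_m(\eta)=s_{y_m}(f_m,\xi_m,L\eta)
\]
satisfy $|\lambda_m(\xi_m)|\ge\epsilon$ and $|\lambda_m(\eta)|\le\kappa\|\eta\|$. Here the constants $0<\epsilon\le\kappa$ do not depend on $m$.

Let $\gamma_m=u_my_mu_my_m^{-1}\in N$. We have
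\[
(\rho(\gamma_m)\Theta)^r=\rho(\gamma_m)\Big(\prod_{0<i<r}\Theta^i\rho(\gamma_m)\Theta^{-i}\Big)L .
\]
Since $Y$ is finite, the hypothesis shows that the product in the middle tends to $1$. Hence $S_m=t_m^{-4}(\rho(\gamma_m)\Theta)^r$ satisfies
\[
S_m(\eta)=\lambda_m(\eta)\xi_m+Z_m(\eta),\qquad\text{where }\|Z_m\|\to0 .
\]

Put $\omega=\epsilon/(2\kappa)<1$, and take $m$ so large that $\|Z_m\|\le\epsilon\omega$. Suppose that $\|\eta\|\le\omega$. The ultrametric inequality shows that $a=\lambda_m(\xi_m+\eta)$ satisfies $|a|\ge\epsilon$. Therefore
\[
S_m(\xi_m+\eta)=a(\xi_m+\eta')\qquad\text{with }\|\eta'\|\le\omega .
\]
Iterating gives $\|S_m^n\xi_m\|\ge\epsilon^n$ for all $n$. Thus $\ell(\gamma_m)=|t_m|^4\,\spr(S_m)\ge\epsilon|t_m|^4$, which tends to infinity.
\end{proof}

For valuations with an infinite orbit we use a different invariant. It is an analogue of the valuation growth of a difference equation \cite{vh}.

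\begin{lemma}\label{wandering}
Suppose that $\sigma^i(M)\in\GL_d(\cO)$ for all $i\in\mathbb Z$, and that each $a\in K$ satisfies $\sigma^i(a)\in\cO$ for all but finitely many $i$. Suppose also that there is an expanding sequence with $\sigma^i(\rho(u_m))\in\SL_d(\cO)$ for all $m$ and all $i\ne0$. Then $N$ meets infinitely many $\psi$-twisted conjugacy classes of $H$.
\end{lemma}

\begin{proof}
For $x\in H$ put
\[
P_n(x)=\sigma^{-n}(\rho(x)M)\,\sigma^{-n+1}(\rho(x)M)\cdots\sigma^{n}(\rho(x)M).
\]
We have $\sigma^i(\rho(x)M)\in\GL_d(\cO)$ when $|i|$ is large. So $\|P_n(x)\|$ takes a constant value $\ell(x)$ for large $n$. Moreover
\[
P_n(zx\psi(z)^{-1})=\sigma^{-n}(\rho(z))\,P_n(x)\,\sigma^{n+1}(\rho(z))^{-1},
\]
and the outer factors lie in $\GL_d(\cO)$ for large $n$. Hence $\ell$ is constant on twisted conjugacy classes. Finally, $\ell(u_m)=\|\rho(u_m)\|=|t_m|^2$ for large $m$.
\end{proof}

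\begin{proof}[Proof of Proposition \ref{key} in transcendence degree one]
Let $E(I)\subset N$, where $I$ is a non-zero ideal of a normal affine ring $A$. Choose a place $v$ of $K/F$ whose valuation ring $\cO$ does not contain $A$.

The field $K_0$ of \S\ref{fields} is a global function field, so $\sigma|_{K_0}$ has finite order. Each place of $K_0$ has finitely many extensions to $K=K_0F$. Hence the $\sigma$-orbit of $v$ has finite size $r$.

By the Riemann--Roch theorem there is a non-constant $a\in K$ whose only pole is $v$ and which vanishes at the other places of this orbit. As $A$ is normal, $a\in A$. For $0\ne b\in I$, the sequence $u_m=x_\alpha(ba^m)$ satisfies the hypotheses of Lemma \ref{periodic}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{rankone} and \ref{linear}}

\subsection{Proof of Proposition \ref{key}}

We keep the notation of \S\ref{valuations} and argue by induction on the transcendence degree of $K$, which we may assume is at least two. Let $E(I)\subset N$, where $I$ is a non-zero ideal of a normal affine ring $A$.

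By Burnside's theorem, $\rho(H)$ contains a basis $(e_j)$ of the matrix algebra $M_d(K)$. Let $(e_j^*)$ be the dual basis for the trace form. In \S\ref{fields} we may choose $c\in I$ so that $g\in G(A[1/c])$ and all the $e_j^*$ have entries in $A[1/c]$. We then choose $\F_q$ so that $g\in G(B_0)$. Thus $G(B)$ and $G(B_0)$ are $\psi$-stable, $M\in\GL_d(B_0)$, and $\psi$ commutes with $\tau$.

Distinct height one primes of $B$ contract to distinct height one primes of $A$, and none of them contains $c$. This gives the following fact.

\smallskip
$(*)$ \emph{If $\fp,\fp_1,\dots,\fp_k$ are distinct height one primes of $B$, then $I\setminus\fp$ contains elements of arbitrarily large valuation at all of $\fp_1,\dots,\fp_k$.}
\smallskip

{\it Case 1: $\rho(H)$ is unbounded at some height one prime $\fp$ of $B$.}

Let $\cO=B_\fp$. The orbit $\rho(H)\xi_0$ spans $K^d$, so it is unbounded as well. Choose $h_m\in H$ with $\|\rho(h_m)\xi_0\|\to\infty$. By the Iwasawa decomposition, $h_m=k_mb_m$ with $k_m\in G(\cO)$ and $b_m$ in the standard Borel subgroup. Then $|\alpha(b_m)|=\|\rho(h_m)\xi_0\|\to\infty$. Since $\alpha$ is the highest root, for any $s_m\in I\setminus\fp$ the elements
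\[
u_m=h_mx_\alpha(s_m)h_m^{-1}=k_mx_\alpha(\alpha(b_m)s_m)k_m^{-1}
\]
form an expanding sequence in $N$.

Suppose that the orbit of $\fp$ has finite size $r$. By $(*)$ we can choose $s_m$ so that $\|\sigma^i(\rho(u_m))-1\|\le1/m$ for $0<i<r$. Then Lemma \ref{periodic} applies.

Suppose that the orbit is infinite. Each element of $K$ is integral at all but finitely many of the primes $\sigma^{-i}(\fp)$, so the same is true of $\rho(h_m)^{\pm1}$. By $(*)$ we can choose $s_m$ so that $\rho(u_m)$ is integral at $\sigma^{-i}(\fp)$ for every $i\ne0$. Then Lemma \ref{wandering} applies. This completes Case 1.

\smallskip
We may now assume that $\rho(H)$ is bounded at every height one prime of $B$. The eigenvalues of its elements are then integral at these primes, so their traces lie in $B$. Hence, for $h\in H$,
\[
\rho(h)=\sum_j\tr(\rho(h)e_j)\,e_j^*\in\SL_d(B).
\]
As $\rho$ is finite and $B$ is normal, it follows that $H\subset G(B)$.

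\smallskip
{\it Case 2: $H\subset G(B)$, and $B$ has a periodic prime $\fp$ of height one.}

Let $r$ be the size of the orbit of $\fp$, and let $K'$ be the fraction field of $B/\fp$. Then $A/(A\cap\fp)$ is an affine ring of $K'$, and the transcendence degree of $K'$ is one less than that of $K$. Let $\red:G(B)\to G(K')$ be the reduction map.

We have $\psi^r=\iota_{g'}\circ\delta^r\circ\sigma^r$ with $g'\in G(B)$. So there is a standard automorphism $\psi'$ of $G(K')$ with $\red\circ\psi^r=\psi'\circ\red$, and $\red(H)$ is $\psi'$-stable. The group
\[
N_1=\{x\in N:\ \red(\psi^i(x))=1\text{ for }0<i<r\}
\]
is normal in $H$. It contains $E(I_1)$, where $I_1=I\cap\bigcap_{0<i<r}\sigma^{-i}(\fp)$. By $(*)$, $I_1\not\subset\fp$. Hence $\red(N_1)$ is a large normal subgroup of $\red(H)$. By induction it meets infinitely many $\psi'$-twisted conjugacy classes of $\red(H)$.

The map $x\mapsto\red(x\psi(x)\cdots\psi^{r-1}(x))$ agrees with $\red$ on $N_1$. By Lemma \ref{standardfacts}(ii), it sends $\psi$-twisted classes of $H$ into $\psi'$-twisted classes of $\red(H)$. So $N_1$ meets infinitely many $\psi$-twisted conjugacy classes of $H$.

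\smallskip
{\it Case 3: $H\subset G(B)$, and $B$ has no periodic prime of height one.}

Since $E(cA_0)\subset N\subset H\subset G(B)$, it suffices to prove the following two claims.

{\it Claim A: $E(cA_0)$ meets infinitely many $\psi$-twisted conjugacy classes of $G(B_0)$.}

Let $k\ge1$. Take $k$ distinct orbits of maximal ideals as in Lemma \ref{ring}(ii), and let $J_j$ be the intersection of the ideals in the $j$-th orbit. Each ring $B_0/J_j$ is a finite product of finite fields with at least four elements. So $E_j=E(B_0/J_j)$ is a non-solvable normal subgroup of the finite group $Q_j=G(B_0/J_j)$. The automorphism $\psi$ acts on $Q_j$ and preserves $E_j$. By Lemma \ref{coset}, $E_j$ meets at least two twisted classes of $Q_j$. Thus $\prod E_j$ meets at least $2^k$ twisted classes of $\prod Q_j$.

The ring $B_0$ maps onto the finite ring $\prod B_0/J_j$. So does $cA_0$, because $B_0$ is a localization of $A_0$ in which $c$ is a unit. Therefore the $\psi$-equivariant homomorphism $G(B_0)\to\prod Q_j$ maps $E(cA_0)$ onto $\prod E_j$. As $k$ is arbitrary, the claim follows.

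{\it Claim B: each $\psi$-twisted conjugacy class of $G(B)$ contains at most $q^{d^2}$ $\psi$-twisted conjugacy classes of $G(B_0)$.}

Write $z\cdot x=zx\psi(z)^{-1}$. Fix $x\in G(B_0)$, and let $C=\{z\in G(B):z\cdot x=x\}$. This group is $\tau$-stable. By \eqref{semilinear}, $\rho$ embeds $C$ in the algebra of matrices in $M_d(K)$ that commute with $\rho(x)\Theta$. That algebra is the fixed set of a $\sigma$-semilinear bijection of $M_d(K)$. Fixed vectors that are linearly independent over $K^\sigma$ are linearly independent over $K$, so the algebra has dimension at most $d^2$ over $K^\sigma$. By Lemma \ref{ring}(iii), $K^\sigma$ is algebraic over $\F_p$. Hence $C$ is locally finite.

The same argument applies over $K_0$, where $K_0^\sigma\subset\F_q$. It shows that the stabilizer in $G(B_0)$ of any element of $G(B_0)$ has order at most $q^{d^2}$.

Now let $x_1,\dots,x_n\in G(B_0)$ lie in distinct twisted classes of $G(B_0)$, and suppose that $x_i=z_i\cdot x$ with $z_i\in G(B)$. Applying $\tau$ gives $x_i=\tau(z_i)\cdot x$. Thus
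\[
c_i:=z_i^{-1}\tau(z_i)\in C .
\]
Suppose that $c_j=yc_i\tau(y)^{-1}$ with $y\in C$. Then $z_jyz_i^{-1}$ is fixed by $\tau$, so it lies in $G(B_0)$, and it carries $x_i$ to $x_j$. This forces $i=j$. So the $c_i$ lie in distinct $\tau$-twisted classes of $C$.

For $i=j$, the same computation shows that $y\mapsto z_iyz_i^{-1}$ embeds the stabilizer of $c_i$ in $C$ into the stabilizer of $x_i$ in $G(B_0)$. Lemma \ref{count} now gives $n\le q^{d^2}$. This proves Claim B and the proposition. \hfill$\Box$

\subsection{Proofs of Theorems \ref{main} and \ref{rankone}}

Let $H$ be as in either theorem; in Theorem \ref{rankone} take $G=\GL_2$ and $I=R$. Let $\bar H$ be the image of $H$ in the adjoint group $G_{\mathrm{ad}}(K)$. The ring $R$ contains an affine ring of $K$ that contains a non-zero element of $I$. So $\bar H$ is large, and in particular it has trivial centre. The kernel of $H\to\bar H$ is central, and therefore it is exactly the centre of $H$.

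Hence every $\phi\in\Aut(H)$ induces an automorphism $\bar\phi$ of $\bar H$. By Proposition \ref{rigid} or Proposition \ref{rigidone}, $\bar\phi$ is the restriction of a standard automorphism. Proposition \ref{key}, with $N=\bar H$, gives $R(\bar\phi)=\infty$. So $R(\phi)=\infty$ by Lemma \ref{standardfacts}(i). \hfill$\Box$

\subsection{Proof of Theorem \ref{linear}}

Let $\phi\in\Aut(\Gamma)$ with $R(\phi)<\infty$. For a characteristic subgroup $\Delta$ of finite index in $\Gamma$, let $\phi_\Delta$ be the induced automorphism of $\Gamma/\Delta$. By Lemma \ref{standardfacts}(i), $R(\phi_\Delta)\le R(\phi)$. Choose $\Delta$ with $R(\phi_\Delta)$ as large as possible.

Let $\Delta'\subset\Delta$ be another characteristic subgroup of finite index in $\Gamma$. By maximality, the surjection from the twisted classes of $\Gamma/\Delta'$ to those of $\Gamma/\Delta$ is a bijection. So $\Delta/\Delta'$ lies in a single twisted class of $\Gamma/\Delta'$. By Lemma \ref{coset}, it is solvable. As $\Gamma$ is finitely generated, every subgroup of finite index in $\Delta$ contains such a $\Delta'$. Thus all finite quotients of $\Delta$ are solvable.

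Now suppose that $\Gamma\subset\GL_n(\Lambda)$. We may assume that $\Lambda$ is a finitely generated ring. Then $\Lambda/\mathfrak m$ is finite for every maximal ideal $\mathfrak m$, and the intersection $\mathfrak n$ of the maximal ideals is nilpotent. The image of $\Delta$ in each $\GL_n(\Lambda/\mathfrak m)$ is solvable. By a theorem of Zassenhaus \cite[Chapter 3]{wehr}, the solvable subgroups of $\GL_n$ over fields have derived length at most some $s$ that depends only on $n$. So the $s$-th derived subgroup of $\Delta$ lies in the nilpotent group $1+M_n(\mathfrak n)$. Hence $\Delta$ is solvable. \hfill$\Box$

\begin{remark}
(i) In Theorem \ref{main}, the transcendence degree must be positive, and finite generation of $K$ cannot be weakened to finiteness of the transcendence degree. Indeed, by Lang's theorem, $\SL_n(K)$ fails to have the $R_\infty$-property when $K$ is the algebraic closure of $\F_p$ or of $\F_p(t)$.

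(ii) Finite generation is needed in Theorem \ref{linear}. The free group of countably infinite rank is linear, and Dekimpe and Gon\c{c}alves \cite{dg} showed that it does not have the $R_\infty$-property.

(iii) We have not treated all non-finitely generated groups of rank one. For $\SL_2(R)$, with any $R$ as in Theorem \ref{main}, Proposition \ref{key} shows that an automorphism with finite Reidemeister number would have to be non-standard.
\end{remark}

\end{document}
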